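\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Ent}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}

\title{Nearly Tight Bounds for Graph Spanners\\ in the Message-Passing Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is a subgraph whose distances approximate those of the original graph. We ask how many bits $s$ players must exchange with a coordinator to find a spanner of an $n$-vertex graph whose edges are split among them. Fern\'andez, Woodruff and Yasuda left two polynomial gaps for this problem, and we close both up to polylogarithmic factors.

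For every constant $\beta\ge2$, we show that additive $\beta$-spanners cost $\tilde\Theta(sn^{3/2})$ bits if an edge may be held by several players, and $\tilde\Theta(\sqrt s\,n^{3/2})$ bits if it may not. This confirms their conjecture up to polylogarithmic factors. For $\beta\ge4$, the previous lower bounds had exponent $4/3$.

For multiplicative $(2k-1)$-spanners without edge duplication and every $k\ge3$, we give a deterministic protocol using $\tilde O(s^{1/2-1/(2k)}n^{1+1/k}+sn)$ bits, where the previous exponent of $s$ was $1-2/k$. This matches their lower bound, which holds under the Erd\H{o}s girth conjecture and unconditionally for $k=3,5$. For constant $k$, the spanner we output has only $O(n^{1+1/k})$ edges.
\end{abstract}

\section{Introduction}

When the edges of a large graph are spread over many machines, moving data between the machines can be far more expensive than processing it. One would then like to assemble a useful summary of the graph without collecting all of its edges. For distance queries the standard summary is a \emph{spanner}. A subgraph $H$ of $G$ is an \emph{additive $\beta$-spanner} if $d_H(u,v)\le d_G(u,v)+\beta$ for all vertices $u,v$, and a \emph{multiplicative $\alpha$-spanner} if $d_H(u,v)\le\alpha\, d_G(u,v)$ for all $u,v$.

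\paragraph{Message-Passing Model.}
Players $P^1,\dots,P^s$ hold edge sets $E_1,\dots,E_s$ on a known set $V$ of $n$ vertices. Each player has a private channel to a coordinator, who must output a spanner of $G=(V,\bigcup_iE_i)$. The cost is the total number of bits sent over all channels. In the model \emph{without duplication} the sets $E_i$ are disjoint, and in the model \emph{with duplication} they are arbitrary.

Woodruff and Zhang \cite{WZ17} gave a protocol for additive $2$-spanners in this setting. The systematic study is due to Fern\'andez, Woodruff and Yasuda \cite{FWY20}, whose paper is the closest to ours. Later work treats weighted graphs and the blackboard model \cite{Zhu23}, as well as shortcut sets \cite{BS26}. To our knowledge, the bounds of \cite{FWY20} for the problems below have not been improved.

\subsection{Our Results}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
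\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|}\hline
Spanner & Dupl. & Previous LB & Previous UB & This paper\\ \hline
$+4$ & yes & $\Omega(sn^{4/3})$ & $\tilde O(sn^{3/2})$ & $\tilde\Omega(sn^{3/2})$\\ \hline
$+4$ & no & $\Omega(s^{1/3}n^{4/3}+sn)$ & $\tilde O(\sqrt s\,n^{3/2})$ & $\tilde\Omega(\sqrt s\,n^{3/2})$\\ \hline
$+\beta$ & yes & $\Omega(sn^{4/3-o(1)})$ & $\tilde O(sn^{3/2})$ & $\tilde\Omega(sn^{3/2})$\\ \hline
$+\beta$ & no & $\Omega(n^{4/3-o(1)}+sn)$ & $\tilde O(\sqrt s\,n^{3/2})$ & $\tilde\Omega(\sqrt s\,n^{3/2})$\\ \hline
$\times9$ & no & $\Omega(s^{2/5}n^{6/5}+sn)$ & $\tilde O(s^{3/5}n^{6/5}+sn)$ & $\tilde O(s^{2/5}n^{6/5}+sn)$\\ \hline
$\times(2k-1)$ & no & $\Omega(s^{\frac12-\frac1{2k}}n^{1+\frac1k}+sn)^*$ & $\tilde O(ks^{1-\frac2k}n^{1+\frac1k}+snk)$ & $\tilde O(s^{\frac12-\frac1{2k}}n^{1+\frac1k}+sn)$\\ \hline
\end{tabular}
\caption{Communication for $2\le s\le n$, constant $\beta\ge4$, and $k\ge3$. The previous bounds are from \cite{WZ17,FWY20}. The starred bound assumes the girth conjecture.}\label{table:main}
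\end{table}

Table \ref{table:main} lists the new bounds. The notations $\tilde O$, $\tilde\Omega$ and $\tilde\Theta$ suppress powers of $\log n$. In the additive lower bounds, the power depends on $\beta$.

\subsubsection{Additive Spanners}

Every graph has an additive $2$-spanner with $\tilde O(n^{3/2})$ edges \cite{ACIM99} and an additive $6$-spanner with $O(n^{4/3})$ edges \cite{BKMP10}. Abboud and Bodwin \cite{AB17} showed that no constant distortion lowers the exponent further. The authors of \cite{FWY20} asked whether some constant distortion can be achieved with $O(n^{4/3})$ communication for constant $s$, and conjectured that the correct bound is instead $\Theta(n^{3/2})$.

We prove this up to a factor $(\log n)^{O(\log\beta)}$, with the optimal dependence on $s$ in both models (Theorem \ref{thm:add}). The exponent $3/2$ persists for all $\beta=n^{o(1)}$. Thus allowing a larger constant distortion makes the spanner polynomially smaller, but does not make it polynomially cheaper to find.

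We follow the outline of the obstacle product of \cite{AB17}: take many unique shortest paths and put a gadget wherever they cross. As in \cite{Behrend46,CE06}, uniqueness comes from convexity. There are two new ingredients. First, passing through a gadget quickly depends on a whole instance of set disjointness, rather than on one edge. For two players, each of roughly $n$ paths then accounts for roughly $\sqrt n$ bits. Second, we connect the gadgets by shared trees rather than by private paths. Private paths laid out using Behrend's construction would lose a factor $2^{\Theta(\sqrt{\log n})}$. The trees let us work in dimension $O(\log\log n)$ and lose only a polylogarithmic factor.

\subsubsection{Multiplicative Spanners}

The greedy algorithm finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}. The girth conjecture of Erd\H{o}s \cite{Erdos64} asserts that there are graphs with $\Omega(n^{1+1/k})$ edges and girth greater than $2k$, which would make this optimal. It is known for $k=2,3,5$ (see \cite{Benson66} for the last two). Assuming the conjecture, \cite{FWY20} determined the communication with duplication. Without duplication, their exponents of $s$ were $\frac12-\frac1{2k}$ from below and $1-\frac2k$ from above. These agree only at $k=3$.

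We show that the lower bound is the truth for all $k\ge3$ (Theorem \ref{thm:mult}). For constant $k$ our output has $O(n^{1+1/k})$ edges regardless of $s$. For these spanners, this also answers the question in \cite{FWY20} about the cost of insisting on optimal size.

The protocol repeatedly samples edges and discards those already spanned, as in the filtering method \cite{LMSV11}. The difficulty is that the coordinator can afford to broadcast only a $1/s$ fraction of what it receives. We show that in any sufficiently dense sample, many edges are spanned for a reason that has a description this short. By an Occam's razor argument \cite{BEHW87}, the same description disposes of many unsampled edges.

The description is an unbalanced form of the cluster-cluster joining of Baswana and Sen \cite{BS07}, with radii $1$ and $k-2$. We bound its length through the entropy of a random walk, in the spirit of the proofs of the Moore bound in \cite{AHL02,BR10}. The same exponent $\frac12-\frac1{2k}$ occurs for edge fault-tolerant spanners, where Bodwin, Dinitz and Robelle \cite{BDR22} attain it for odd $k$. Our argument is insensitive to the parity of $k$.

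The case $k=2$ is different, and there the answer $\tilde\Theta(\sqrt s\,n^{3/2})$ is stated in \cite{FWY20}. The proof of that lower bound uses graphs that do not exist for large $s$ (Remark \ref{rem:bireg}). The bound is nevertheless correct, and we give another proof (Theorem \ref{thm:three}).

\section{Preliminaries}

Graphs are simple, undirected and unweighted, and logarithms have base $2$. We assume that $n$ exceeds a suitable absolute constant and that $2\le s\le n$. A randomized protocol may err with probability $1/3$ on each input. As usual, a player's messages depend only on its input, the random coins, and the bits previously sent on its own channel.

We write $\Ent$ for entropy and $\MI$ for mutual information. We need two results from the literature. Let $\nu_m$ be the distribution of pairs $X,Y\subseteq[m]$ in which each element independently belongs to $X$ alone, to $Y$ alone, or to neither, with probabilities $1/4$, $1/4$ and $1/2$. The information complexity bound for set disjointness gives the following.

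\begin{theorem}[\cite{BJKS04}]\label{thm:disj}
Suppose a two-party protocol decides whether $X,Y\subseteq[m]$ intersect, with error at most $1/10$ on every input. Then its expected communication on $(X,Y)\sim\nu_m$ is $\Omega(m)$.
\end{theorem}

The second result is the strong functional representation lemma of Li and El Gamal, which sharpens a theorem of Harsha, Jain, McAllester and Radhakrishnan \cite{HJMR10}.

\begin{theorem}[\cite{LE18}]\label{thm:sfrl}
Let $X,Y$ be random variables with finite ranges. There is a random function $f$, independent of $X$, such that $(X,f(X))$ has the law of $(X,Y)$ and
\[
\Ent(f(X)\mid f)\le \MI(X;Y)+\log(\MI(X;Y)+1)+4.
\]
\end{theorem}

All our lower bounds are reductions from one promise problem. The next lemma is an application of the symmetrization technique of \cite{PVZ12,WZ17}, and we prove it in Appendix \ref{app}.

\begin{lemma}\label{lem:or}
There is a constant $m_0\ge2$ such that the following holds for all $m\ge m_0$ and $r\ge1$. Let $Z$ be a random variable with finite range which determines sets $X_i^*(Z)\subseteq X_i(Z)\subseteq[m]$ for $i\in[r]$. Suppose that for each $i$:
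\begin{enumerate}
\item $X_i(Z)$ contains each element of $[m]$ independently with probability $1/4$;
\item $\Pr[j\in X_i^*(Z)\mid X_i(Z)=X]\ge1/20$ whenever $j\in X\subseteq[m]$.
\end{enumerate}
Give the coordinator a value $z$ of $Z$, and give player $i\in[r]$ a set $Y_i\subseteq[m]$. Then $\Omega(rm)$ bits of randomized communication are needed to distinguish between the following cases.
\begin{itemize}
\item \textsc{No}: $X_i(z)\cap Y_i=\varnothing$ for all $i$.
\item \textsc{Yes}: $X_i^*(z)\cap Y_i\ne\varnothing$ for some $i$, and $X_{i'}(z)\cap Y_{i'}=\varnothing$ for all $i'\ne i$.
\end{itemize}
\end{lemma}

In the \emph{basic case} of the lemma, $z$ is itself a subset of $[m]$ and $X_i^*(z)=X_i(z)=z$ for all $i$.

\section{Additive Spanners}

This section proves the following theorem. It places no restriction on the size of the output.

\begin{theorem}\label{thm:add}
There is an absolute constant $C$ such that the following holds. Let $\beta\ge2$ and put $\lambda=\beta^{C\log(2+\log n/\log\beta)}$. Any randomized protocol for additive $\beta$-spanners uses $\Omega(sn^{3/2}/\lambda)$ bits with duplication, and $\Omega(\sqrt s\,n^{3/2}/\lambda)$ bits without duplication. The same bounds hold for computing estimates $\hat d$ of all distances with $d_G\le\hat d\le d_G+\beta$.
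\end{theorem}

Note that $\lambda=(\log n)^{O(\log\beta)}$, and that $\lambda=n^{o(1)}$ whenever $\beta=n^{o(1)}$. The additive $2$-spanner protocols of \cite{WZ17} and \cite[Theorem 10]{FWY20} use $\tilde O(sn^{3/2})$ and $\tilde O(\sqrt s\,n^{3/2})$ bits in the two models, so we obtain:

\begin{corollary}
For every constant $\beta\ge2$, the randomized communication complexity of additive $\beta$-spanners is $\tilde\Theta(sn^{3/2})$ with duplication and $\tilde\Theta(\sqrt s\,n^{3/2})$ without duplication.
\end{corollary}

\subsection{A Small Tree with Quadratic Depths}

We first build a tree whose leaves are vectors and whose depth function is strictly convex. The coordinates have rapidly growing ranges. A coordinate with a large range needs long paths, but we place these near the root, where they are shared by many leaves.

\begin{lemma}\label{lem:tree}
Let $L,Q\ge2$ be powers of two. There are integers $q_1,\dots,q_d\ge2$ with product $Q$, where $d=O(\log(2+\log Q/\log L))$, and a rooted tree $T$ with at most $2dL^2Q$ edges and leaf set $\cD=\prod_j\{0,\dots,q_j-1\}$, such that:
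\begin{enumerate}
\item the leaf $v$ has depth $S+\|v\|^2$, where $S=\sum_jq_j^2$ and the norm is Euclidean;
\item $d_T(v,v')\ge2|\langle u,v-v'\rangle|+1$ for all $u,v,v'\in\cD$ with $v\ne v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_0=1$. While $Q_{j-1}<Q$, let $q_j$ be the largest power of two not exceeding $\min(L\sqrt{Q_{j-1}},\,Q/Q_{j-1})$, and put $Q_j=q_jQ_{j-1}$. The process ends with $Q_d=Q$. If $d\ge2$, then $q_1=L$, and $q_j\ge\frac L2\sqrt{Q_{j-1}}\ge\sqrt{Q_{j-1}}$ for all $j<d$. Hence $Q\ge Q_{d-1}\ge L^{(3/2)^{d-2}}$, which gives the bound on $d$.

Take a node for every suffix $(v_j,\dots,v_d)$ of a vector in $\cD$, with the empty suffix as the root. Join $(v_j,\dots,v_d)$ to $(v_{j+1},\dots,v_d)$ by a new path of length $q_j^2+v_j^2$. For each $j$ there are $Q/Q_{j-1}$ such paths, each of length at most $2q_j^2\le2L^2Q_{j-1}$. This proves the size bound, and the first property is immediate.

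For the second, let $h$ be the largest index with $v_h\ne v'_h$. The common ancestor of the two leaves is $(v_{h+1},\dots,v_d)$, so
\[
d_T(v,v')\ge2\sum_{j\le h}q_j^2\ge2\sum_{j\le h}(q_j-1)^2+1\ge2|\langle u,v-v'\rangle|+1.\qedhere
\]
\end{proof}

\subsection{The Hard Instance}

Let $L$ be the least power of two greater than $\beta$, and let $Q\ge2$ be a power of two to be chosen later. Apply Lemma \ref{lem:tree}, and let $T'$ be the tree obtained by replacing each edge of $T$ with a path of length $L$. Put $\cX=\prod_j\{0,\dots,2Lq_j-1\}$, so that $|\cX|=(2L)^dQ$. We treat the two models together by setting
\[
\rho=\begin{cases}1&\text{with duplication,}\\ s-1&\text{without duplication,}\end{cases}
\qquad D=\rho Q.
\]

\paragraph{Hubs.}
There is a hub $(\ell,y)$ for each layer $\ell\in\{0,\dots,L-1\}$ and each $y\in\cX$. It contains $D$ \emph{middle vertices}, indexed by $[D]$, and two \emph{ports} $\pin(\ell,y,v)$ and $\pout(\ell,y,v)$ for each $v\in\cD$. Each out-port is adjacent to $\rho$ further vertices of the hub, called its \emph{relays}. Different out-ports have different relays.

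\paragraph{Links.}
There is a link $(\ell,c)$ for each $\ell\in\{0,\dots,L-2\}$ and each $c\in\cX$. It consists of two copies of $T'$ glued at the root. Leaf $v$ of the first copy is identified with $\pout(\ell,c-v,v)$, and leaf $v$ of the second copy with $\pin(\ell+1,c+v,v)$. If the port in question does not exist, the leaf is left unattached.

Each port lies in one hub and at most one link, and the hubs and links share no other vertices. The total number of vertices is at most
\begin{equation}\label{eq:size}
L(2L)^dQ\cdot\bigl(D+(2+\rho)Q+4dL^3Q+1\bigr)\le5dL^4(2L)^d\rho Q^2.
\end{equation}

\paragraph{Lines and inputs.}
A \emph{line} is a pair $p=(x,u)\in\cD^2$. Its ports in layer $\ell$ are $\pin(\ell,x+2\ell u,u)$ and $\pout(\ell,x+2\ell u,u)$. These exist, since $x+tu\in\cX$ for all $0\le t\le2L-2$. No port belongs to two lines. Let $a_p$ be the in-port of $p$ in layer $0$, and let $b_p$ be its out-port in layer $L-1$.

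Consider the basic case of Lemma \ref{lem:or} with $s-1$ players and universe $\cD^2\times[D]$, which has size $m=\rho Q^3$. Given $z,Y_1,\dots,Y_{s-1}$, do the following for each line $p$, in each of the $L$ hubs containing ports of $p$.
\begin{itemize}
\item For each $(p,j)\in z$, give $P^s$ the edge between the in-port of $p$ and middle vertex $j$.
\item For each $i<s$ and $(p,j)\in Y_i$, give $P^i$ the edge between middle vertex $j$ and a relay of the out-port of $p$. With duplication this is the only relay, and without duplication it is the $i$th relay.
\end{itemize}
Player $P^s$ also holds all link edges and all edges between out-ports and relays. Call the resulting graph $G$. When $\rho=s-1$, the players' edge sets are disjoint.

\begin{lemma}\label{lem:gap}
There are numbers $\Delta_p$, not depending on the inputs, such that the following holds for every line $p$. If $(p,j)\in z\cap Y_i$ for some $i$ and $j$, then $d_G(a_p,b_p)\le\Delta_p$. Otherwise $d_G(a_p,b_p)\ge\Delta_p+L$.
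\end{lemma}

\begin{proof}
Fix $p=(x,u)$ and let $\Lambda=2L(S-\|u\|^2)\ge0$. Define a potential on all ports by
\[
\Phi(\pin(\ell,y,v))=\ell(\Lambda+3)+2L\langle u,y\rangle,\qquad
\Phi(\pout(\ell,y,v))=\Phi(\pin(\ell,y,v))+3,
\]
and put $\Delta_p=\Phi(b_p)-\Phi(a_p)$. The \emph{excess} of a path from one port to another is its length minus the increase in $\Phi$. Excess is additive under concatenation. We bound it for simple paths between distinct ports that stay in one hub or one link.

\begin{itemize}
\item \textbf{Case 1}: inside a hub. The potential increases only if the path goes from an in-port to an out-port. It then increases by $3$, and the path has length at least $3$. So the excess is nonnegative.

\item \textbf{Case 2}: forward across a link, from $\pout(\ell,c-v,v)$ to $\pin(\ell+1,c+v',v')$. The excess is
\[
L\bigl(2S+\|v\|^2+\|v'\|^2\bigr)-\Lambda-2L\langle u,v+v'\rangle=L\bigl(\|v-u\|^2+\|v'-u\|^2\bigr).
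\]
This is zero if $v=v'=u$, and at least $L$ otherwise.

\item \textbf{Case 3}: backward across a link. The potential changes by $-\Lambda-2L\langle u,v+v'\rangle\le0$, and the length is at least $L$. So the excess is at least $L$.

\item \textbf{Case 4}: between leaves $v\ne v'$ of the same copy of $T'$. The length is $L\,d_T(v,v')$ and the potential changes by $\pm2L\langle u,v-v'\rangle$. By Lemma \ref{lem:tree}, the excess is at least $L$.
\end{itemize}

Within any hub of $p$, the two ports of $p$ are joined by a path of length $3$ if and only if $(p,j)\in z\cap Y_i$ for some $i,j$. If this happens, we concatenate these paths with forward crossings of the links $(\ell,x+(2\ell+1)u)$. The result has excess zero, so its length is $\Delta_p$.

Now assume that it does not happen, and take any simple path from $a_p$ to $b_p$. Cut it into maximal segments contained in a single hub or link. Since $a_p$ and $b_p$ lie in no link, the segments alternate between hubs and links, beginning and ending in a hub. All have nonnegative excess, so we are done if one of them has excess at least $L$. Otherwise every link segment is a forward crossing with $v=v'=u$. By induction on $\ell$, the hub segments then run from $\pin(\ell,x+2\ell u,u)$ to $\pout(\ell,x+2\ell u,u)$ for $\ell=0,\dots,L-1$. Each of these $L$ segments has length at least $4$, and hence excess at least $1$.
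\end{proof}

\subsection{Additive \texorpdfstring{$\beta$}{beta}-Spanners with and without Duplication}

\begin{proof}[Proof of Theorem \ref{thm:add}]
A spanner provides the estimates $\hat d=d_H$, so it suffices to consider protocols that output estimates. Let $d_0=O(\log(2+\log n/\log\beta))$ bound the dimension in Lemma \ref{lem:tree} for all $Q\le n$, and put $\kappa=5d_0L^4(2L)^{d_0}$. Since $L\le2\beta$, we have $\kappa^{3/2}\le\lambda$ for a suitable $C$. Both claims therefore follow from a lower bound of
\begin{equation}\label{eq:goal}
\Omega\left(s\rho\Bigl(\frac n{\kappa\rho}\Bigr)^{3/2}\right).
\end{equation}
If $n/(\kappa\rho)<4m_0^2$, then \eqref{eq:goal} follows from the $\Omega(sn)$ bound of Theorem \ref{thm:three} below, whose proof does not use this section.

Otherwise let $Q$ be the largest power of two with $\kappa\rho Q^2\le n$. Then $Q\ge\frac12\sqrt{n/(\kappa\rho)}\ge m_0$. By \eqref{eq:size}, the graph $G$ has at most $n$ vertices, and we pad it with isolated ones. To solve the problem of Lemma \ref{lem:or}, the coordinator simulates $P^s$, runs the protocol on $G$, and answers \textsc{Yes} exactly when $\hat d(a_p,b_p)\le\Delta_p+\beta$ for some line $p$. As $L>\beta$, Lemma \ref{lem:gap} shows that this answer is right whenever the estimates are. The protocol thus uses $\Omega((s-1)\rho Q^3)$ bits, which gives \eqref{eq:goal}.
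\end{proof}

\section{Multiplicative Spanners}

Throughout this section there is no edge duplication. Our main result here is the following.

\begin{theorem}\label{thm:mult}
For every $k\ge3$, there is a deterministic protocol that computes a multiplicative $(2k-1)$-spanner without duplication in $O(\log^2n)$ rounds, using
\[
\tilde O\bigl(s^{1/2-1/(2k)}n^{1+1/k}+sn\bigr)
\]
bits. The spanner has $O(n^{1+1/k}+kn\log^2n)$ edges. The hidden factors do not depend on $k$.
\end{theorem}

\subsection{Short Descriptions of Spanned Edges}

We first define the object that the coordinator will broadcast.

\begin{definition}[Summaries]
A \emph{summary} is a triple $(a,b,R)$ with $a,b:V\to V$ and $R\subseteq V\times V$. Its \emph{size} is $|R|$. It \emph{covers} a pair $\{u,v\}$ if $(a(u),b(v))\in R$ or $(a(v),b(u))\in R$. It is \emph{valid} for an edge set $F$ if:
\begin{enumerate}
\item $d_F(v,a(v))\le1$ and $d_F(v,b(v))\le k-2$ for every $v\in V$;
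\item each element of $R$ equals $(a(u'),b(v'))$ for some edge $\{u',v'\}\in F$, called its \emph{witness}.
\end{enumerate}
\end{definition}

A player can tell which of its edges are covered without knowing $F$.

\begin{lemma}\label{lem:stretch}
If a summary of size at most $q$ is valid for $F$, then $F$ has a subgraph with at most $kn+q$ edges in which every covered pair is at distance at most $2k-1$.
\end{lemma}

\begin{proof}
Keep a shortest path from each vertex $v$ to $a(v)$ and to $b(v)$, and one witness for each element of $R$. Suppose $(a(u),b(v))\in R$ has witness $\{u',v'\}$. Going from $u$ through $a(u)$, $u'$, $v'$ and $b(v)$ to $v$ takes at most $1+1+1+2(k-2)=2k-1$ steps.
\end{proof}

The key fact is that the size needed to cover a noticeable fraction of a graph can be bounded by a \emph{decreasing} function of its number of edges.

\begin{lemma}\label{lem:summary}
Let $k\ge3$. Every nonempty edge set $F$ on $n$ vertices has a valid summary that covers at least $|F|/(3\log n)$ edges of $F$ and has size at most
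\[
2^{11}\log^2n\cdot\left(\frac{n^2}{|F|}\right)^{\frac{k+1}{k-1}}.
\]
\end{lemma}

\begin{proof}
Let $W_0,W_1,\dots$ be the stationary simple random walk on $F$, so that each $(W_r,W_{r+1})$ is uniform over the $2|F|$ oriented edges. This walk is reversible. Write $I_r=\MI(W_0;W_r)$. Then $0\le I_r\le\log n$, and
\begin{equation}\label{eq:I1}
I_1=2\Ent(W_0)-\log(2|F|)\le\log(n^2/|F|).
\end{equation}

\emph{Step 1: convexity.} We recall the standard argument that $I_r$ is convex in $r$. For $r\ge2$, the Markov property and stationarity give
\[
I_r-I_{r+1}=\MI(W_0;W_r\mid W_{r+1})\le\MI(W_1;W_r\mid W_{r+1})=I_{r-1}-I_r.
\]
The inequality holds because $W_0$ is independent of $(W_r,W_{r+1})$ given $W_1$. So the $k-1$ differences $I_1-I_2,\dots,I_{k-1}-I_k$ are nonincreasing, and their sum is at most $I_1$. As $k\ge3$, we may consider the last two of them, which gives
\begin{equation}\label{eq:convex}
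I_{k-2}-I_k\le\frac2{k-1}I_1.
\end{equation}

\emph{Step 2: choosing the maps.} Apply Theorem \ref{thm:sfrl} to $(W_0,W_1)$ and to $(W_0,W_{k-2})$ to obtain random functions $a$ and $b$, respectively. Extend both by the identity on isolated vertices. They satisfy the first condition of validity with probability one. Let $(U,U')$ be a uniform oriented edge, and take $a$, $b$ and $(U,U')$ to be mutually independent. Put $A=a(U)$ and $B=b(U')$.

Given $(U,U')$, the vertices $A$ and $B$ are independent. They are distributed as the endpoints of a one-step walk from $U$ and a $(k-2)$-step walk from $U'$. By reversibility, $(A,U,U',B)$ has the law of $(W_0,W_1,W_2,W_k)$. In particular $\MI(A;B)=I_k$. Since $a$ and $b$ are independent,
\[
\MI(A,B;a,b)=\MI(A,B;a)+\MI(A,B,a;b)\ge\MI(A;a)+\MI(B;b).
\]
Consequently,
\begin{align*}
\Ent(A,B\mid a,b)&=\Ent(A)+\Ent(B)-I_k-\MI(A,B;a,b)\\
&\le\Ent(A\mid a)+\Ent(B\mid b)-I_k\\
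&\le I_1+I_{k-2}-I_k+2\log(2\log n)+8\\
&\le\frac{k+1}{k-1}\log\frac{n^2}{|F|}+2\log(2\log n)+8.
\end{align*}
The third line uses Theorem \ref{thm:sfrl}, and the fourth uses \eqref{eq:I1} and \eqref{eq:convex}. Fix an outcome of $(a,b)$ of positive probability for which $h=\Ent(a(U),b(U'))$ is at most the last expression.

\emph{Step 3: choosing the pairs.} Let $\pi$ be the law of $(a(U),b(U'))$, and let $R$ consist of the pairs with $\pi$-probability at least $2^{-h-1}$. Each of them has a witness, and $|R|\le2^{h+1}$ gives the size bound. The nonnegative random variable $-\log\pi(a(U),b(U'))$ has mean $h\le2\log n$. By Markov's inequality,
\[
\pi(R)\ge1-\frac h{h+1}\ge\frac1{3\log n}.
\]
At least this fraction of the edges of $F$ is covered.
\end{proof}

\subsection{Multiplicative \texorpdfstring{$(2k-1)$}{(2k-1)}-Spanners without Duplication}

Each player will choose a sample on which no small summary looks much better than it really is. The following lemma, proved in Appendix \ref{app}, allows this to be done deterministically.

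\begin{lemma}\label{lem:sample}
Let $\mathcal S$ be a family of at most $2^\tau$ subsets of a finite set $U$, and let $0<p\le1$. There is a set $F\subseteq U$ of size $\lfloor p|U|\rfloor$ such that $|F\cap J|\le2p|J|+\tau$ for every $J\in\mathcal S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Put $K=s^{1/2-1/(2k)}n^{1+1/k}$. This quantity satisfies
\begin{equation}\label{eq:balance}
(n^2/K)^{\frac{k+1}{k-1}}=K/s.
\end{equation}
Define
\[
m=\lceil2^{11}(K+sn)\log^4n\rceil,\qquad q=\Bigl\lfloor\frac K{s\log^2n}\Bigr\rfloor,\qquad\tau=3(n+q)\log n.
\]
Let $\Sigma$ be the set of all summaries of size at most $q$. Then $|\Sigma|\le n^{2n}(n^2+1)^q\le2^\tau$, and $s\tau\le m/(6\log n)$. We run Algorithm \ref{alg}.

\begin{algorithm}[ht]
\caption{$\times(2k-1)$-spanner without edge duplication}\label{alg}
\begin{algorithmic}[1]
\State The coordinator sets $H=\varnothing$, and each player $P^i$ sets $U_i=E_i$.
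\Loop
\State The players report $|U_i|$, and the coordinator announces $M=\sum_i|U_i|$.
\If{$M\le2m$} leave the loop. \EndIf
\State Each $P^i$ sends a set $F_i\subseteq U_i$ given by Lemma \ref{lem:sample}, with $p=2m/M$ and the family of sets $\{e\in U_i:\sigma\text{ covers }e\}$ for $\sigma\in\Sigma$. Let $F=\bigcup_iF_i$.
\State The coordinator finds $\sigma\in\Sigma$ that is valid for $F$ and covers at least $m/(3\log n)$ edges of $F$.\label{line:find}
\State The coordinator adds the subgraph of Lemma \ref{lem:stretch} to $H$, and sends $\sigma$ to every player.
\State Each $P^i$ deletes from $U_i$ all edges covered by $\sigma$.
\EndLoop
\State The players send their remaining edges. The coordinator adds a greedy $(2k-1)$-spanner of these edges to $H$, and returns $H$.
\end{algorithmic}
\end{algorithm}

We first check that line \ref{line:find} can be carried out. The sets $F_i$ are disjoint because there is no duplication, so $m\le2m-s\le|F|\le2m$. Lemma \ref{lem:summary} gives a valid summary covering enough edges. By \eqref{eq:balance}, its size is at most
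\[
2^{11}\log^2n\cdot\Bigl(\frac Km\Bigr)^{\frac{k+1}{k-1}}\frac Ks\le\frac K{s\log^2n},
\]
so it belongs to $\Sigma$.

Next we bound the number of iterations. Suppose an iteration deletes $M'$ edges in total. Summing the guarantee of Lemma \ref{lem:sample} over the players gives
\[
\frac m{3\log n}\le2pM'+s\tau\le\frac{4mM'}M+\frac m{6\log n}.
\]
Hence $M'\ge M/(24\log n)$. Since initially $M\le n^2$, there are $O(\log^2n)$ iterations.

For correctness, observe that $H$ contains only edges received from the players. By Lemma \ref{lem:stretch}, the endpoints of every deleted edge are within distance $2k-1$ in $H$. The last line ensures the same for all other edges of $G$. So $H$ is a $(2k-1)$-spanner.

Each iteration costs $O(m\log n+s\tau)=O(m\log n)$ bits, as does the last line. The total is $O(m\log^3n)=\tilde O(K+sn)$. Finally, the loop adds $O((kn+q)\log^2n)=O(kn\log^2n+K/s)$ edges, where $K/s\le n^{1+1/k}$. The greedy spanner adds $O(n^{1+1/k})$ more \cite{ADDJS93}.
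\end{proof}

\begin{corollary}\label{cor:tight}
Fix $k\ge3$ for which the girth conjecture holds, for instance $k=3$ or $k=5$. Then both the deterministic and the randomized communication complexity of multiplicative $(2k-1)$-spanners without duplication are $\tilde\Theta(s^{1/2-1/(2k)}n^{1+1/k}+sn)$. This remains true if the output must have $O(n^{1+1/k})$ edges.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:mult}. The lower bound is \cite[Theorem 21]{FWY20}, and we recall their construction for completeness. Let $t=\lceil\sqrt s\rceil$, and let $\Gamma$ have $\lfloor n/t\rfloor$ vertices, $\Omega((n/t)^{1+1/k})$ edges and girth greater than $2k$. Replace each vertex by $t$ copies. Each edge then has at least $s$ copies, and we reserve a different one for each player.

Take the basic case of Lemma \ref{lem:or} on the universe $E(\Gamma)$, and give $P^i$ its copies of the edges in $Y_i$. In a \textsc{No} instance, no copy of an edge of $z$ is present. In a \textsc{Yes} instance, some $e\in z$ has exactly one copy present. Any other path between the endpoints of that copy projects to a walk in $\Gamma-e$, so it has length at least $2k$. The copy must therefore appear in the spanner. This gives the bound $\Omega(s|E(\Gamma)|)$, and the term $sn$ comes from Theorem \ref{thm:three}.
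\end{proof}

\begin{remark}
The hypothesis cannot be dropped without essentially proving the girth conjecture. Two players can run the greedy algorithm one after the other, sending only graphs of girth greater than $2k$. So the case $s=2$ of the lower bound already implies that some such graph has $\tilde\Omega(n^{1+1/k})$ edges.
\end{remark}

\subsection{Multiplicative \texorpdfstring{$3$}{3}-Spanners without Duplication}

Theorem \ref{thm:mult} does not extend to $k=2$, where it would give $s^{1/4}n^{3/2}+sn$. The first bound below is stated as Theorem 17 of \cite{FWY20}. The second is essentially the connectivity bound of \cite{WZ17}, and it comes from the same construction.

\begin{theorem}\label{thm:three}
Without duplication, a randomized protocol for multiplicative $3$-spanners uses $\Omega(\sqrt s\,n^{3/2})$ bits. A randomized protocol whose output determines the connected components of $G$ uses $\Omega(sn)$ bits. The latter applies to spanners and distance estimates of any finite distortion.
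\end{theorem}

\begin{proof}
Let $t=\min(s,\lfloor n/2\rfloor)$. Take a bipartite graph $\Gamma$ with at most $n/t$ vertices, $\Omega((n/t)^{3/2})$ edges and no $4$-cycle. The incidence graph of a projective plane will do, or a single edge if $n/t$ is small. Our vertex set is $V(\Gamma)\times\mathbb Z_t$, and the universe for Lemma \ref{lem:or} is $E(\Gamma)\times\mathbb Z_t$. Write each edge of $\Gamma$ as $e=xy$ with $x$ on the left. For $i\in[t]$ and $(e,j)\in Y_i$, player $P^i$ receives the edge $\{(x,j),(y,j+i)\}$. We say that this edge lies \emph{over} $e$. No edge is duplicated, and the edges of one player over $e$ form a matching.

The variable $Z$ consists of two sets $A_e,B_e\subseteq\mathbb Z_t$ for each $e$, with all elements included independently with probability $\sqrt3/2$. Put
\[
X_i(Z)=\{(e,j):j\notin A_e\text{ or }j+i\notin B_e\},\qquad
X_i^*(Z)=\{(e,j):j\notin A_e\text{ and }j+i\notin B_e\}.
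\]
For fixed $i$, distinct elements $(e,j)$ depend on disjoint sets of random choices. Both hypotheses of Lemma \ref{lem:or} follow, since $1-(\sqrt3/2)^2=1/4$ and $4(1-\sqrt3/2)^2>1/20$.

Call a pair $\{(x,j),(y,j')\}$ over $e$ \emph{exposed} if $j\notin A_e$ and $j'\notin B_e$. The coordinator knows which pairs are exposed. In a \textsc{No} instance, none of them is an edge. In a \textsc{Yes} instance, some player has an exposed edge $\{u,v\}$. No other edge over $e$ meets $u$ or $v$, because that player's edges over $e$ form a matching and all other players' edges over $e$ run between $A_e$ and $B_e$.

A path of length at most $3$ from $u$ to $v$ projects to a walk from $x$ to $y$ in $\Gamma$. Since $\Gamma$ has girth at least $6$, the first or the last step of this walk is $e$. The path therefore uses $\{u,v\}$, so every $3$-spanner contains this edge. Looking for an exposed edge in the spanner thus solves the problem of Lemma \ref{lem:or}. The cost is $\Omega(t^2|E(\Gamma)|)=\Omega(\sqrt s\,n^{3/2})$.

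For the second claim, let $\Gamma$ be a single edge, let $t=\lfloor n/2\rfloor$, and use $\min(s,t)$ players. In a \textsc{No} instance, both vertices of every exposed pair are isolated. In a \textsc{Yes} instance, some exposed pair is connected. Lemma \ref{lem:or} gives $\Omega(sn)$.
\end{proof}

\begin{remark}\label{rem:bireg}
The argument in \cite{FWY20} relies on their Corollary 16. It asserts the existence of a bipartite graph of girth $6$ with $\Theta(n/s)$ vertices on one side and $\Theta(n)$ vertices of degree $\sqrt{n/s}$ on the other. Two vertices on the first side have at most one common neighbor, so
\[
\Theta(n)\binom{\sqrt{n/s}}2\le\binom{\Theta(n/s)}2.
\]
When the degree is at least $2$, this forces $s=O(1)$. This is why we have included a separate proof.
\end{remark}

\section{Conclusions}

Together with \cite{WZ17,FWY20}, our results determine the communication complexity of spanners of constant distortion up to polylogarithmic factors, in both edge models and for all $2\le s\le n$. The additive bounds are unconditional. The multiplicative lower bounds rely on the girth conjecture where it is open.

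Some finer questions remain. Our additive lower bound loses a factor $(\log n)^{O(\log\beta)}$, so we have not decided whether the conjecture of \cite{FWY20} holds with no logarithmic loss. We also do not know the exact tradeoff when $\beta$ is a power of $n$. Finally, Algorithm \ref{alg} takes $O(\log^2n)$ rounds, and it would be interesting to know how few rounds suffice for the same communication.

\begin{thebibliography}{ADDJS93}\small

\bibitem[AB17]{AB17} A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM}, 64(4), 2017.

\bibitem[ACIM99]{ACIM99} D. Aingworth, C. Chekuri, P. Indyk, and R. Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem[ADDJS93]{ADDJS93} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, and J. Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 9, 1993.

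\bibitem[AHL02]{AHL02} N. Alon, S. Hoory, and N. Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.}, 18, 2002.

\bibitem[BDR22]{BDR22} G. Bodwin, M. Dinitz, and C. Robelle. Partially optimal edge fault-tolerant spanners. In \emph{SODA}, 2022.

\bibitem[Beh46]{Behrend46} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32, 1946.

\bibitem[BEHW87]{BEHW87} A. Blumer, A. Ehrenfeucht, D. Haussler, and M. K. Warmuth. Occam's razor. \emph{Inform. Process. Lett.}, 24, 1987.

\bibitem[Ben66]{Benson66} C. T. Benson. Minimal regular graphs of girths eight and twelve. \emph{Canad. J. Math.}, 18, 1966.

\bibitem[BJKS04]{BJKS04} Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.

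\bibitem[BKMP10]{BKMP10} S. Baswana, T. Kavitha, K. Mehlhorn, and S. Pettie. Additive spanners and $(\alpha,\beta)$-spanners. \emph{ACM Trans. Algorithms}, 7(1), 2010.

\bibitem[BR10]{BR10} S. A. Babu and J. Radhakrishnan. An entropy based proof of the Moore bound for irregular graphs. Preprint, 2010.

\bibitem[BS07]{BS07} S. Baswana and S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures Algorithms}, 30(4), 2007.

\bibitem[BS26]{BS26} G. Bodwin and L. Samborska. On the communication complexity of shortcut set computation. arXiv:2611.08978, 2026.

\bibitem[CE06]{CE06} D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.}, 20(2), 2006.

\bibitem[Erd64]{Erdos64} P. Erd\H{o}s. Extremal problems in graph theory. In \emph{Theory of Graphs and Its Applications}, 1964.

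\bibitem[FWY20]{FWY20} M. Fern\'andez V, D. P. Woodruff, and T. Yasuda. Graph spanners in the message-passing model. In \emph{ITCS}, 2020. Statement numbers refer to arXiv:1911.05991.

\bibitem[HJMR10]{HJMR10} P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan. The communication complexity of correlation. \emph{IEEE Trans. Inf. Theory}, 56(1), 2010.

\bibitem[LE18]{LE18} C. T. Li and A. El Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inf. Theory}, 64(11), 2018.

\bibitem[LMSV11]{LMSV11} S. Lattanzi, B. Moseley, S. Suri, and S. Vassilvitskii. Filtering: a method for solving graph problems in MapReduce. In \emph{SPAA}, 2011.

\bibitem[PVZ12]{PVZ12} J. M. Phillips, E. Verbin, and Q. Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. In \emph{SODA}, 2012.

\bibitem[WZ17]{WZ17} D. P. Woodruff and Q. Zhang. When distributed computation is communication expensive. \emph{Distributed Computing}, 30(5), 2017.

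\bibitem[Zhu23]{Zhu23} C. J. Zhu. Communication-efficient distributed graph clustering and sparsification under duplication models. In \emph{CIAC}, 2023. arXiv:2302.09652.

\end{thebibliography}

\appendix
\section{Proofs of Auxiliary Lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:or}]
By taking the majority of a constant number of runs, we may assume that the protocol errs with probability at most $1/100$ on every \textsc{Yes} or \textsc{No} instance. Define an input distribution $\mu$ as follows. Draw $Z$, and then for each $i$ put each element of $[m]\setminus X_i(Z)$ into $Y_i$ independently with probability $1/3$. Under $\mu$, the pair $(X_i(Z),Y_i)$ has law $\nu_m$. Moreover, given $X_i(Z)$, the set $Y_i$ is independent of $(Z,(Y_{i'})_{i'\ne i})$. Let $c_i$ be the expected number of bits on the $i$th channel under $\mu$.

Fix $i$, and suppose Alice holds $X\subseteq[m]$ and Bob holds $Y\subseteq[m]$. Alice draws $Z$ conditioned on $X_i(Z)=X$, and then draws the sets $Y_{i'}$ for $i'\ne i$ as in $\mu$. Bob acts as player $i$ with input $Y$, while Alice acts as the coordinator and all other players. Only the $i$th channel requires communication.

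If $X\cap Y=\varnothing$, the simulated input is a \textsc{No} instance, so the answer is \textsc{Yes} with probability at most $0.01$. If some $j$ lies in $X\cap Y$, then $j\in X_i^*(Z)$ with probability at least $1/20$, and in that event the simulated input is a \textsc{Yes} instance. So the answer is \textsc{Yes} with probability at least $0.99/20>0.04$. Repeating the whole experiment a constant number of times and comparing the fraction of \textsc{Yes} answers with $0.025$ decides disjointness with error at most $1/10$ on every input.

When $(X,Y)\sim\nu_m$, the simulated input in each repetition has law $\mu$. The expected communication is therefore $O(c_i+1)$. Theorem \ref{thm:disj} gives $c_i=\Omega(m)$, provided that $m_0$ is large enough. Since $\mu$ does not depend on $i$, the expected total cost under $\mu$ is $\sum_ic_i=\Omega(rm)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
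Let $F$ be a uniformly random subset of $U$ of size $\lfloor p|U|\rfloor$. Any fixed set $J'$ is contained in $F$ with probability at most $p^{|J'|}$. Hence, for $J\in\mathcal S$,
\[
\mathbb E\,2^{|F\cap J|}=\sum_{J'\subseteq J}\Pr[J'\subseteq F]\le(1+p)^{|J|}\le2^{2p|J|}.
\]
By Markov's inequality, $|F\cap J|>2p|J|+\tau$ has probability strictly less than $2^{-\tau}$. A union bound over $\mathcal S$ shows that some $F$ works.
\end{proof}

\end{document}
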